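\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\height}{ht}
\newcommand{\Hred}{\widetilde{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}

\title{Shift Types of Stanley-Reisner Ideals with Pure Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carey proved that every sequence $\bd=(d_p,\dots,d_1)$ of positive integers is the degree type of a pure resolution of a Stanley-Reisner ideal, and asked for the least number of variables $n(\bd)$ in which this happens. Knowing $n(\bd)$ is equivalent to knowing which shift types occur for monomial ideals. His construction needs exponentially many variables, even when $p=2$.

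We show that for each fixed $p$ polynomially many variables suffice, and we find $n(\bd)$ up to a constant factor when $d_1\geq\dots\geq d_p$ or when the $d_i$ are comparable. For $p=2$ we prove the exact formula $n(a,b)=(2\lceil a/b\rceil+1)b$ predicted by Carey.

We also disprove two natural strengthenings of these results. No bound for $n(\bd)$ is polynomial in $\sum d_i$ uniformly in $p$, and for every $p\geq3$ there are degree types which are realised by no Cohen-Macaulay monomial ideal.
\end{abstract}

\section{Introduction}

Let $\KK$ be any field, and let $R=\KK[x_1,\dots,x_n]$, where $n$ is allowed to vary. We study monomial ideals $I$ of $R$ whose minimal free resolution is \textit{pure}, that is, of the form
$$0\rightarrow R(-c_p)^{\beta_p}\rightarrow\dots\rightarrow R(-c_1)^{\beta_1}\rightarrow R(-c_0)^{\beta_0}\rightarrow I\rightarrow0,$$
with $p\geq1$ and all $\beta_i$ positive. The \textit{shift type} of $I$ is $\bc=(c_p,\dots,c_0)$, and its \textit{degree type} is $\bd=(d_p,\dots,d_1)$, where $d_i=c_i-c_{i-1}$.

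By the first Boij-S\"oderberg conjecture, proved in \cite{EFW} and \cite{ES}, every shift type belongs to some Cohen-Macaulay module. Monomial ideals are more constrained. Those with pure resolutions were studied by Bruns and Hibi in \cite{BH}, and Fl\o ystad related certain Cohen-Macaulay examples to block designs in \cite{Fl}. The strongest general existence result that we know of is the main theorem of Carey's thesis (\cite{Carey} Theorem 4.7; see also Carey and Katzman \cite{CK}), which says that every \textit{degree} type belongs to some Stanley-Reisner ideal.

This makes it possible to define $n(\bd)$ as the least $n$ for which $R$ contains a Stanley-Reisner ideal with a pure resolution of degree type $\bd$. A shift type $\bc$ with degree type $\bd$ belongs to a monomial ideal if and only if $c_p\geq n(\bd)$ (Lemma \ref{threshold}). So what separates Carey's theorem from a classification of shift types is the value of $n(\bd)$, which is the subject of \cite{Carey} Questions 4.3 and 5.1. The thesis shows that $n(d_1)=2d_1$, and finds small examples for three special families of degree types. For a general degree type, its construction gives a bound which is at least exponential in $\sum_{i\geq2}(d_i-1)$.

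Section \ref{background} collects the tools we need. Our new results, all of which hold over every field, are arranged as follows.

\subsection*{Section \ref{upper}: Pure Resolutions in Polynomially Many Variables}
\begin{itemize}
\item Theorem \ref{main} gives a constant $C_p$, depending only on $p$, such that
$$n(\bd)\leq C_p\,d_1\prod_{i=2}^p\left(\frac{d_i}{\min\{d_1,\dots,d_i\}}\right)^{i-1}.$$
Since $n(\bd)>\sum d_i$, this has the right order of magnitude when $d_1\geq\dots\geq d_p$, and also when the ratios $d_i/d_j$ are bounded.
\end{itemize}

\subsection*{Section \ref{two}: Shift Types of Projective Dimension 2}
\begin{itemize}
\item Theorem \ref{exact} shows that $n(a,b)=(2\lceil a/b\rceil+1)b$, and so classifies the shift types with $p=2$. This formula was predicted in \cite{Carey} Section 5.3, and proved there for $a\leq b$.
\end{itemize}

\subsection*{Section \ref{lower}: Heights and Lower Bounds}
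\begin{itemize}
\item Theorem \ref{height} bounds the height of $I$ in terms of $\bd$. It follows that the Cohen-Macaulay version of Carey's theorem is false for every $p\geq3$.
\item Theorem \ref{lowerbound} is a lower bound for $n(\bd)$. It shows that $n(\bd)$ can be exponential in $\sum d_i$, and that no exponent $i-1$ in our upper bound can be lowered below $(i-1)/2$.
\end{itemize}

We do not determine $n(\bd)$ exactly for $p\geq3$. Section \ref{future} describes the gap that remains.

\section{Background Material}\label{background}

\subsection{Results from Algebra}

Polarisation replaces a monomial ideal by a squarefree one with the same graded Betti numbers and the same height (\cite{HH} Corollary 1.6.3). We also use \textit{restriction} (\cite{HHZ} Lemma 4.4): in the minimal multigraded resolution of a monomial ideal $I$, the summands whose multidegrees divide a monomial $f$ form the minimal resolution of the ideal generated by those minimal generators of $I$ that divide $f$. In particular, if $I$ is squarefree with shift type $\bc$ and $1\leq i\leq p$, then restricting to a multidegree in homological degree $i$ gives an ideal in $c_i$ variables with shift type $(c_i,\dots,c_0)$.

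The following observation is essentially in \cite{Carey} Section 5.1.

\begin{lem}\label{threshold}
Let $\bc$ be a strictly decreasing sequence of integers with difference sequence $\bd$. Some monomial ideal has a pure resolution of shift type $\bc$ if and only if $c_p\geq n(\bd)$. In this case we may take it to be squarefree in $c_p$ variables.
\end{lem}
\begin{proof}
Polarisation and restriction give the last statement, and hence the necessity of $c_p\geq n(\bd)$. Conversely, take a squarefree ideal of degree type $\bd$ in $n(\bd)$ variables. Its last shift is at most $n(\bd)$, and multiplying it by a new variable raises every shift by $1$.
\end{proof}

The \textit{lcm-lattice} of $I$ consists of the least common multiples of sets of minimal generators, ordered by divisibility.

\begin{thm}[\cite{GPW} Theorem 2.1]\label{lcm}
The multigraded Betti number $\beta_{j,f}(I)$ vanishes unless $f\neq1$ lies in the lcm-lattice. In that case it is the dimension of $\Hred_{j-1}$ of the order complex of the open interval $(1,f)$.
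\end{thm}

By \cite{BS} Theorem 2, the Betti diagram of any finitely generated graded $R$-module is a nonnegative combination of pure diagrams of Cohen-Macaulay modules. For a module with a pure resolution only the shift types $(c_\ell,\dots,c_0)$ can appear, and so we have the following.

\begin{thm}[Boij-S\"oderberg]\label{bs}
If $I$ has a pure resolution of shift type $\bc$, then there are rational numbers $w_0,\dots,w_p\geq0$ such that
$$\beta_i=\sum_{\ell=i}^p w_\ell\prod_{\substack{0\leq j\leq\ell\\ j\neq i}}\frac1{|c_j-c_i|}\qquad\text{for }0\leq i\leq p.$$
\end{thm}

The terms with $\ell\geq1$ contribute nothing to $\sum(-1)^i\beta_i$. As $I$ has rank $1$, we must have $w_0=1$.

\subsection{Results from Combinatorics}

All homology is reduced, with coefficients in $\KK$. We say that a simplicial complex $L$ \textit{has index} $j$ if $\Hred_{j-1}(L)\neq0$. Thus $\{\emptyset\}$ has index $0$, while acyclic complexes (including the void complex) have no index. By the K\"unneth formula, the indices of a join are the sums formed by taking one index from each factor.

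\begin{lem}\label{fibre}
Let $L$ be a simplicial complex on $X\sqcup Y$. For $S\subseteq X$, define the fibre over $S$ to be $L_S=\{S'\subseteq Y:S\cup S'\in L\}$. If $L_S$ is acyclic for every $S\neq S_0$, then $\Hred_j(L)\cong\Hred_{j-|S_0|}(L_{S_0})$ for all $j$.
\end{lem}
\begin{proof}
Filter the augmented chain complex of $L$ by the number of vertices that a face has in $X$. The successive quotients are direct sums of the augmented chain complexes of the $L_S$, shifted by $|S|$. Only the summand for $S_0$ can have homology.
\end{proof}

It will be important to work with monomial ideals which are not squarefree. For a finite set $V$ we order $\NN^V$ coordinatewise. We write $|\alpha|$ for the coordinate sum (or \textit{size}) of $\alpha\in\NN^V$, and $1_W$ for the indicator vector of $W\subseteq V$.

\begin{defn}
A \textit{multicomplex} on $V$ is a finite, nonempty, downward closed subset $\Gamma\subset\NN^V$. Its elements are \textit{faces}, and its maximal elements are \textit{facets}. Let $\omega$ be the coordinatewise maximum of all the faces. We define
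\begin{enumerate}
\item $I^*_\Gamma=\langle\bx^{\omega-\alpha}:\alpha\in\Gamma\rangle$ and $n(\Gamma)=|\omega|$.
\item $\link_\Gamma\alpha=\{W\subseteq V:\alpha+1_W\in\Gamma\}$, for $\alpha\in\Gamma$.
\end{enumerate}
If the simplicial complex $\link_\Gamma\alpha$ has index $j$, we call $\alpha$ a \textit{Betti face} of index $j$.
\end{defn}

The complex $\link_\Gamma\alpha$ is the upper Koszul complex of $I^*_\Gamma$ in multidegree $\omega-\alpha$. So \cite{MS} Theorem 1.34 gives
\begin{equation}\label{hochster}
\beta_{j,\omega-\alpha}(I^*_\Gamma)=\dim_\KK\Hred_{j-1}(\link_\Gamma\alpha),
\end{equation}
and all other Betti numbers vanish. By Theorem \ref{lcm}, every Betti face is a meet (that is, a coordinatewise minimum) of facets.

\begin{defn}
For a degree type $\bd$ and $0\leq j\leq p$, set $s_j(\bd)=d_{j+1}+\dots+d_p$. We say $\Gamma$ is \textit{PR with degree type} $\bd$ if the face $0$ has index $p$, and every Betti face of index $j$ has $j\leq p$ and size $s_j(\bd)$.
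\end{defn}

For simplicial complexes these are Carey's PR complexes of offset zero. If $\Gamma$ is PR with degree type $\bd$, then by Equation (\ref{hochster}) the ideal $I_\Gamma^*$ has a pure resolution with shifts $c_j=n(\Gamma)-s_j(\bd)$. Hence $n(\bd)\leq n(\Gamma)$.

\begin{lem}\label{interval}
Let $\Gamma$ be a multicomplex and let $\tau\in\Gamma$.
\begin{enumerate}
\item The order complex of $\Gamma_{>\tau}$ has the same homology as $\link_\Gamma\tau$.
\item For a face $\tau'>\tau$, the order complex of the open interval $(\tau,\tau')$ has no index other than $|\tau'|-|\tau|-1$.
\end{enumerate}
\end{lem}
\begin{proof}
On either poset, the map $\gamma\mapsto\tau+1_{\Supp(\gamma-\tau)}$ is order-preserving, idempotent and sends each $\gamma$ to an element $\leq\gamma$. It is therefore a homotopy equivalence onto its image (\cite{Bj} Corollary 10.12). In part (1) the image is the poset of nonempty faces of $\link_\Gamma\tau$. In part (2), if $\tau'-\tau$ is a $0/1$ vector then the interval is the proper part of a Boolean lattice of rank $|\tau'|-|\tau|$. Otherwise the image has a greatest element, and is acyclic.
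\end{proof}

\section{Pure Resolutions in Polynomially Many Variables}\label{upper}

The goal of this section is the following theorem.

\begin{thm}\label{main}
For each $p\geq1$ there is a constant $C_p$ with the following property. Let $\bd=(d_p,\dots,d_1)$ be any sequence of positive integers, and set
$$\rho_i=\frac{d_i}{\min\{d_1,\dots,d_i\}},\qquad\Pi(\bd)=\prod_{i=2}^p\rho_i^{\,i-1}.$$
There is a Stanley-Reisner ideal with a pure resolution of degree type $\bd$, which has at most $C_p\Pi(\bd)$ generators and lies in at most $C_p\,d_1\Pi(\bd)$ variables. In particular, every shift type with difference sequence $\bd$ and $c_p\geq C_p\,d_1\Pi(\bd)$ belongs to a Stanley-Reisner ideal.
\end{thm}

\subsection{Motivation}

Carey's proof starts with the boundary of a simplex, and raises $d_i$ one unit at a time using an operation $\phi_i$ modelled on barycentric subdivision (\cite{Carey} Section 6.2). For $i\geq2$, each application adds at least one vertex per facet and at least doubles the number of facets.

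We avoid this growth in two ways. First, we subdivide only once for each $i$, and obtain the whole increase in $d_i$ by giving multiplicities to the new vertices. These multiplicities play the same role as the upper partition vertices in \cite{Carey} Section 5.5. Second, when $d_1,\dots,d_i$ are all large, we build a multicomplex for a rescaled degree type and then correct the rounding errors without changing the lcm-lattice.

\subsection{The $\phi_{i,m}$ Operations}

\begin{defn}\label{op}
Let $\Gamma$ be a multicomplex on $V$ whose facets all have size $s$, let $i$ and $m$ be positive integers, and set $P=\{\tau\in\Gamma:|\tau|>s-i\}$. We define $\phi_{i,m}(\Gamma)$ to be the multicomplex on $V\sqcup P$ consisting of all pairs $(\alpha,u)\in\Gamma\times\NN^P$ such that
\begin{enumerate}
\item $\Supp u$ is a chain in $P$, all of whose elements are $\geq\alpha$.
\item $|u|-|\Supp u|\leq m-1$.
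\end{enumerate}
\end{defn}

Both conditions are preserved when we decrease $\alpha$ or $u$, so this is indeed a multicomplex. On pure simplicial complexes, $\phi_{i,1}$ is Carey's operation $\phi_i$.

\begin{ex}
Let $\Gamma$ be the boundary of the triangle on $\{x,y,z\}$. Writing faces as monomials, the facets of $\phi_{2,2}(\Gamma)$ form a cycle
$$xy\,u_{xy}^2,\quad x\,u_xu_{xy}^2,\quad x\,u_x^2u_{xy},\quad x\,u_x^2u_{xz},\quad x\,u_xu_{xz}^2,\quad xz\,u_{xz}^2,\quad\dots$$
of length $15$. This multicomplex is PR with degree type $(3,1)$.
\end{ex}

\begin{prop}\label{raise}
Let $\Gamma$ be PR with degree type $(d_p,\dots,d_i,1,\dots,1)$, where $1\leq i\leq p$. Then $\phi_{i,m}(\Gamma)$ is PR with degree type $(d_p,\dots,d_{i+1},d_i+m,1,\dots,1)$. For $j\geq i$, its Betti faces of index $j$ are the pairs $(\alpha,0)$ where $\alpha$ is a Betti face of $\Gamma$ of index $j$.
\end{prop}
\begin{proof}
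The facets of $\Gamma$ are its Betti faces of index $0$, so they have a common size $s$. By the assumption on the degree type, a Betti face of $\Gamma$ of index $j$ lies in $P$ if and only if $j<i$, and in that case it has size $s-j$. Let $L$ be the link of a face $(\alpha,u)$ of $\phi_{i,m}(\Gamma)$.

\medskip\noindent\textbf{Case 1: $u=0$.} The faces of $L$ are the sets $W\sqcup C$, where $W\in\link_\Gamma\alpha$ and $C$ is a chain in $P$ whose elements are all $\geq\alpha+1_W$.

Suppose $\alpha\notin P$. The fibre over a nonempty $C\subseteq P$ is either void, or the full simplex on the nonempty set $\Supp(\min C-\alpha)$. The fibre over $C=\emptyset$ is $\link_\Gamma\alpha$. By Lemma \ref{fibre}, $L$ has the same homology as $\link_\Gamma\alpha$.

Suppose $\alpha\in P$. The fibre over any $W\subseteq V$ is either void, or a cone with apex $\alpha+1_W\in P$. So $L$ is acyclic.

\medskip\noindent\textbf{Case 2: $u\neq0$.} Let $\Supp u$ be the chain $\tau_1<\dots<\tau_r$, and set $t=m-1-|u|+r\geq0$. By Definition \ref{op}, $L$ is the join of the following complexes.
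\begin{itemize}
\item The complex $L_0$ of sets $W\sqcup C$, where $W\subseteq V$, $C$ is a chain in $P_{<\tau_1}$, and $\alpha+1_W\leq\min(C\cup\{\tau_1\})$.
\item The order complexes of the intervals $(\tau_l,\tau_{l+1})$, for $1\leq l<r$.
\item The order complex of $\Gamma_{>\tau_r}$.
\item The complex $T$ of subsets of $\Supp u$ with at most $t$ elements.
\end{itemize}

If $\alpha\notin P$, then every fibre of $L_0$ over a set $C$ is void or a full simplex on a nonempty set. So $L_0$ and $L$ are acyclic. If $\alpha\in P$, then the fibre of $L_0$ over $W$ is a cone when $\alpha+1_W<\tau_1$, is $\{\emptyset\}$ when $\alpha+1_W=\tau_1$, and is void otherwise. So the only possible index of $L_0$ is $|\tau_1|-|\alpha|$.

By Lemma \ref{interval}, the only possible index of $(\tau_l,\tau_{l+1})$ is $|\tau_{l+1}|-|\tau_l|-1$, and since $\tau_r\in P$, the only possible index of $\Gamma_{>\tau_r}$ is $s-|\tau_r|$. Finally, $T$ is a skeleton of a simplex. It has only the index $t$ if $t\leq r-1$, and is acyclic otherwise.

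Thus if $L$ has index $j$, we must have $\alpha\in P$, $t\leq r-1$ and
$$j=s-|\alpha|-(r-1)+t=s+m-|\alpha|-|u|.$$
The first expression shows that $j\leq s-|\alpha|<i$. The second shows that $(\alpha,u)$ has size $s+m-j$.

\medskip
So the Betti faces of index at least $i$ are unchanged, and those of index $j<i$ now have size $s+m-j$ in place of $s-j$. The result follows.
\end{proof}

\subsection{Counting Facets and Variables}

The facets of $\phi_{i,m}(\Gamma)$ are easy to describe. By maximality, each has the form $(\tau_1,u)$, where
\begin{equation}\label{facets}
\begin{gathered}
\Supp u=\{\tau_1<\dots<\tau_r\}\text{ is a saturated chain ending in a facet of }\Gamma,\\
1\leq r\leq i,\qquad|u|=m+r-1.
\end{gathered}
\end{equation}

Now fix a degree type $\be=(e_p,\dots,e_1)$. Let $\Gamma_{p+1}$ be the boundary of the $p$-simplex, on a vertex set $V_{p+1}$. This is PR with degree type $(1,\dots,1)$. For $i=p,\dots,1$ we define
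$$\Gamma_i=\begin{cases}\phi_{i,e_i-1}(\Gamma_{i+1})&\text{if }e_i>1\\ \Gamma_{i+1}&\text{if }e_i=1,\end{cases}$$
and we let $V_i$ be the (possibly empty) set of vertices added at this step. By Proposition \ref{raise}, $\Gamma_i$ is PR with degree type $(e_p,\dots,e_i,1,\dots,1)$. We write $\Gamma(\be)=\Gamma_1$.

\begin{lem}\label{count}
Set $Q=\binom{p+2}2$, $K=(p+1)Q^{\binom p2}$ and $B=2^p+pQ^{p-1}$.
\begin{enumerate}
\item $\Gamma(\be)$ has at most $K\prod_{i=2}^pe_i^{i-1}$ facets, and $n(\Gamma(\be))\leq Ke_1\prod_{i=2}^pe_i^{i-1}$.
\item For each face $\alpha$ of $\Gamma(\be)$ there are at most $B$ Betti faces $\gamma\leq\alpha$.
\item Let $\alpha$ be a Betti face of $\Gamma(\be)$ of index $j$. The sum of its coordinates in $V_i$ is $0$ for $i\leq j$, differs from $e_i$ by at most $p^2$ for $j<i\leq p$, and is at most $p$ for $i=p+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Step $i$ increases the largest size of the support of a face by at most $i$. So every face of every $\Gamma_i$ has at most $p+\binom{p+1}2=Q-1$ nonzero coordinates. Hence at most $Q^{i-1}$ saturated chains with at most $i$ elements descend from any given facet.

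For part (1), let $g_i$ be the number of facets of $\Gamma_i$. Suppose $m=e_i-1\geq1$. For each chain in (\ref{facets}) there are at most $m^{r-1}$ choices of $u$. Each new coordinate takes the maximum value $m$, and there are at most $Q^{i-1}g_{i+1}$ new coordinates. Thus
$$g_i\leq Q^{i-1}e_i^{i-1}g_{i+1},\qquad n(\Gamma_i)\leq n(\Gamma_{i+1})+(e_i-1)Q^{i-1}g_{i+1},$$
and these inequalities also hold if $e_i=1$. In particular, step $i$ multiplies the larger of the two quantities by at most $Q^{i-1}e_i^{\max\{1,i-1\}}$. Both bounds follow, because $g_{p+1}=n(\Gamma_{p+1})=p+1$.

For part (2), a facet of $\Gamma_{p+1}$ lies above $2^p$ faces. The Betti faces created at step $i$ have size within $i-1$ of the size of the facets, so at most $Q^{i-1}$ of them lie below any one facet. All other Betti faces are inherited from $\Gamma_{i+1}$.

For part (3), Proposition \ref{raise} shows that $\alpha$ is a Betti face of $\Gamma_{j+1}$ of index $j$, extended by zeros. It is therefore obtained from a facet of $\Gamma_{j+1}$ by subtracting $j$ unit vectors. By (\ref{facets}), if we delete the coordinates in $V_l$ from a facet of $\Gamma_l$, we get a facet of $\Gamma_{l+1}$ minus at most $l-1$ unit vectors. Also, the coordinates in $V_i$ of a facet of $\Gamma_i$ have sum between $e_i-1$ and $e_i+i-2$. So for $j<i\leq p$, the corresponding sum for $\alpha$ lies between $e_i-1-j-\sum_{l=j+1}^{i-1}(l-1)$ and $e_i+i-2$. Both are within $p^2$ of $e_i$. The claim for $V_{p+1}$ holds for every face.
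\end{proof}

Part (1) already gives the explicit polynomial bound $n(\bd)\leq Kd_1d_2d_3^2\cdots d_p^{p-1}$. To replace each $d_i$ with $i\geq2$ by $\rho_i$, we need one more operation. It is a standard change of labels on the lcm-lattice (compare \cite{Ma}), and includes the operations $f^\lambda$ and $f^{\mathrm{free}}$ of \cite{Carey} Section 6.1.

\begin{lem}\label{pad}
Let $\Gamma$ be a PR multicomplex on $V$. Choose a positive integer $\lambda_v$ for each $v\in V$, and a nonnegative integer $t_\gamma$ for each Betti face $\gamma$. There is a multicomplex $\Gamma'$ with as many facets as $\Gamma$, and an index-preserving bijection $\psi$ from the Betti faces of $\Gamma$ to those of $\Gamma'$, such that
$$|\psi(\alpha)|=\sum_v\lambda_v\alpha_v+\sum_{\gamma\leq\alpha}t_\gamma,\qquad n(\Gamma')\leq n(\Gamma)\max_v\lambda_v+\sum_\gamma t_\gamma.$$
\end{lem}
\begin{proof}
For $\alpha\in\Gamma$, let $\psi(\alpha)$ have coordinates $\lambda_v\alpha_v$ for $v\in V$, together with one coordinate for each Betti face $\gamma$, equal to $t_\gamma$ if $\gamma\leq\alpha$ and $0$ otherwise. Let $\Gamma'$ be the multicomplex generated by $\psi(\Gamma)$. The map $\psi$ is injective and preserves meets. So it takes the facets of $\Gamma$ to those of $\Gamma'$, and induces an isomorphism between the lcm-lattices of $I_\Gamma^*$ and $I^*_{\Gamma'}$. The result follows from Theorem \ref{lcm} and Equation (\ref{hochster}).
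\end{proof}

\subsection{Proving Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Set $A=\max\{4B,\,2p^3+4p\}$ and $\mu_i=\min\{d_1,\dots,d_i\}$. For $1\leq i\leq p$ we define
$$\lambda_i=\max\left\{1,\left\lfloor\frac{\mu_i}{2A^p}\right\rfloor\right\},\qquad
e_i=\begin{cases}d_i&\text{if }\lambda_i=1\\ \lfloor d_i/\lambda_i\rfloor-A^{p+1-i}&\text{if }\lambda_i>1,\end{cases}$$
and we set $\lambda_{p+1}=1$. Note that $d_1\geq\lambda_1\geq\dots\geq\lambda_{p+1}$. If $\lambda_i>1$ then $d_i/\lambda_i\geq2A^p$, so every $e_i$ is positive. We always have $\lambda_i\geq\mu_i/(4A^p)$, and hence
\begin{equation}\label{small}
e_i\leq4A^p\rho_i.
\end{equation}

Let $\Gamma=\Gamma(\be)$, and set $\lambda_v=\lambda_i$ for $v\in V_i$. For a Betti face $\alpha$ of index $j$, we define its \textit{deficit} to be
$$\delta(\alpha)=s_j(\bd)-\sum_v\lambda_v\alpha_v.$$
If $\lambda_{j+1}=1$, then $\lambda_i=1$ and $e_i=d_i$ for all $j<i\leq p$. Since $\alpha$ vanishes on $V_1,\dots,V_j$, this gives $\delta(\alpha)=0$.

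Suppose instead that $\lambda_{j+1}>1$. By Lemma \ref{count}(3), $\delta(\alpha)$ differs from $\sum_{i=j+1}^p(d_i-\lambda_ie_i)$ by at most $(p^3+p)\lambda_{j+1}$. The term indexed by $i$ in this sum lies between $0$ and $(A^{p+1-i}+1)\lambda_{j+1}$, and the term with $i=j+1$ is at least $A^{p-j}\lambda_{j+1}$. Our choice of $A$ gives $p^3+2p\leq A/2$ and $A+\dots+A^{p-j}\leq\frac32A^{p-j}$. Therefore
\begin{equation}\label{deficit}
\tfrac12A^{p-j}\lambda_{j+1}\leq\delta(\alpha)\leq2A^{p-j}\lambda_{j+1}.
\end{equation}

A Betti face strictly below $\alpha$ has index greater than $j$. So we may define integers
$$t_\alpha=\delta(\alpha)-\sum_{\gamma<\alpha}t_\gamma$$
by descending induction on the index. We claim that $0\leq t_\alpha\leq\delta(\alpha)$, and assume that this holds for all $\gamma<\alpha$. The upper bound is then immediate. If $\lambda_{j+1}=1$ then all the deficits involved are zero, so $t_\alpha=0$. Otherwise, Lemma \ref{count}(2) and (\ref{deficit}) give
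$$\sum_{\gamma<\alpha}t_\gamma\leq2BA^{p-j-1}\lambda_{j+1}\leq\tfrac12A^{p-j}\lambda_{j+1}\leq\delta(\alpha),$$
which proves the claim.

Now let $\Gamma'$ be given by Lemma \ref{pad}. By construction its Betti faces of index $j$ have size $s_j(\bd)$, so it is PR with degree type $\bd$. It has the same number $g$ of facets as $\Gamma$, and since $\Gamma$ has at most $Bg$ Betti faces, we get
$$n(\Gamma')\leq\lambda_1\bigl(n(\Gamma)+2A^pBg\bigr).$$
By Lemma \ref{count}(1), the bound (\ref{small}) and the fact that $\rho_1=1$, both $g$ and $n(\Gamma)$ are at most $\Pi(\bd)$ times a constant depending only on $p$. As $\lambda_1\leq d_1$, the polarisation of $I^*_{\Gamma'}$ is the ideal we want. The last statement follows from Lemma \ref{threshold}.
\end{proof}

\section{Shift Types of Projective Dimension 2}\label{two}

When $p=2$, Theorem \ref{main} shows that $n(a,b)$ has the same order as $a+b$. In this section we find its exact value.

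\begin{thm}\label{exact}
For all positive integers $a$ and $b$ we have
$$n(a,b)=\left(2\left\lceil\frac ab\right\rceil+1\right)b.$$
Equivalently, $(c+a+b,\,c+b,\,c)$ is the shift type of a monomial ideal with a pure resolution if and only if $c\geq2b\lceil a/b\rceil-a$.
\end{thm}

\subsection{The Syzygy Graph}

Let $I\subset R$ be squarefree with a pure resolution of shift type $\bc$, where for the moment $p$ is arbitrary. Write its minimal generators as $\bx^{[n]-F}$. The sets $F$ are the facets of a simplicial complex $\Delta$ on $[n]$, and they all have size $n-c_0$.

The first syzygies of $I$ are generated by the binomial relations between pairs of generators. Choose a minimal generating set from among these relations. We regard it as the edge set of a graph $G$, whose \textit{nodes} are the facets of $\Delta$, and we call $G$ a \textit{syzygy graph}. For $\sigma\in\Delta$, let $G_\sigma$ be the subgraph induced on the facets containing $\sigma$. The following properties are standard; for the role of trees, see also \cite{FH}.

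\begin{lem}\label{graph}
The graph $G$ has $\beta_0$ nodes and $\beta_1$ edges, and satisfies the following.
\begin{enumerate}
\item If $F$ and $F'$ are adjacent, then $|F-F'|=d_1$.
\item $G_\sigma$ is connected for every $\sigma\in\Delta$.
\item If $p\geq2$ and $n-|\sigma|<c_2$, then $G_\sigma$ is a tree.
\end{enumerate}
\end{lem}
\begin{proof}
The relation between $F$ and $F'$ has multidegree $[n]-(F\cap F')$, and its total degree is $c_1$. This proves part (1). In multidegree $[n]-\sigma$, the map $R(-c_1)^{\beta_1}\rightarrow R(-c_0)^{\beta_0}$ is the boundary map of the graph $G_\sigma$. Its cokernel is the corresponding component of $I$, which is one-dimensional. Its kernel is zero if $n-|\sigma|<c_2$. This proves parts (2) and (3).
\end{proof}

\subsection{Proving Theorem \ref{exact}}

\begin{proof}[Proof of Theorem \ref{exact}]
Set $k=\lceil a/b\rceil$, so that $a\leq kb<a+b$.

\medskip\noindent\textbf{Upper bound.} This is due to Carey, whose cycle complex (\cite{Carey} Section 5.3) has facets $F_t=\{tb+1,\dots,tb+a+b\}$ in $\ZZ/(2k+1)b\ZZ$, for $0\leq t\leq2k$. We include a short verification. Place the $F_t$ in order at the corners of a solid $(2k+1)$-gon. Consecutive facets share $a$ vertices, and the facets containing a given vertex span an arc with at most $k$ edges. Any intersection of such arcs is an arc or empty. So the polygon supports a cellular resolution (\cite{MS} Proposition 4.5), and this resolution is pure with degree type $(a,b)$.

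\medskip\noindent\textbf{Lower bound.} Let $I$ be squarefree with degree type $(a,b)$, and let $G$ be a syzygy graph. By restriction we may assume that $n=c_2$. Then the facets of $\Delta$ have size $a+b$, adjacent facets share $a$ vertices, and $G_\sigma$ is a tree for every nonempty face $\sigma$. The graph $G$ itself contains a cycle, because $\beta_1=\beta_0+\beta_2-1\geq\beta_0$.

We first show that every cycle in $G$ has length at least $2k+1$. Each step along a path removes $b$ vertices from the current facet. As $kb<a+b$, the facets on a path with at most $k$ edges have a vertex in common. A cycle of length at most $2k$ would consist of two different paths of this kind between two nodes $F$ and $F'$, lying in $G_{\{v\}}$ and $G_{\{w\}}$ say. The connected graph $G_{\{v,w\}}$ also contains a path from $F$ to $F'$. Since $G_{\{v\}}$ and $G_{\{w\}}$ are trees, this path would have to equal both of the others, which is impossible.

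There are now two cases.
\begin{itemize}
\item \textbf{Case 1:} Some tree $G_{\{v\}}$ has $t\geq k+1$ edges. For each $w\in[n]$, the facets in $G_{\{v\}}$ which contain $w$ induce a tree or the empty graph, so this subgraph has at most one more node than it has edges. Summing over $w$ gives
$$n\geq(t+1)(a+b)-ta=a+b+tb>(2k+1)b.$$

\item \textbf{Case 2:} Every tree $G_{\{v\}}$ has at most $k$ edges. Let $Z$ be a shortest cycle in $G$, and suppose that two nodes of $Z$ contain $v$. They are joined in $G_{\{v\}}$ by a path with at most $k$ edges. Distances in a shortest cycle agree with distances in $G$, so they are also joined by an arc of $Z$ with at most $k$ edges. The path and the arc coincide, since $G$ has no cycle of length at most $2k$.

Hence the nodes of $Z$ containing $v$ are consecutive. As we travel once around $Z$, each step brings $b$ vertices into the current facet, and no vertex is brought in twice. There are at least $2k+1$ steps, so $n\geq(2k+1)b$.
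\end{itemize}
This proves the formula. The statement about shift types follows from Lemma \ref{threshold}.
\end{proof}

\section{Heights and Lower Bounds}\label{lower}

There are two obvious ways in which one might hope to strengthen Theorem \ref{main}. The first Boij-S\"oderberg conjecture suggests that we ask for $R/I$ to be Cohen-Macaulay, which means that $\height I=p+1$. Theorem \ref{exact} suggests that we ask for a bound which is linear in $\sum d_i$, or at least polynomial of fixed degree. The following two theorems rule out both.

\begin{thm}\label{height}
Let $I$ be a monomial ideal with a pure resolution of degree type $\bd$. We have
$$\height I<1+2\kappa(\bd),\qquad\text{where}\quad\kappa(\bd)=\prod_{j=2}^p\left(1+\frac{d_1}{d_2+\dots+d_j}\right).$$
\end{thm}

\begin{thm}\label{lowerbound}
If $p\geq2$ and $d_2\geq5p\,d_1$, then
$$n(\bd)\geq\frac12\left(\prod_{j=1}^{p-1}\frac{d_{j+1}+\dots+d_p}{d_1+\dots+d_j}\right)^{1/2}.$$
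\end{thm}

\subsection{Key Tools}

Both proofs rest on the same idea. When $d_2$ is large compared with $d_1$, Boij-S\"oderberg theory forces the syzygy graph to be sparse, and a node with few neighbours is determined by a small face.

\begin{lem}\label{numerics}
If $I$ has a pure resolution of degree type $\bd$, then
$$\beta_1<\kappa(\bd)\beta_0\qquad\text{and}\qquad\beta_0\geq\prod_{j=1}^{p-1}\frac{d_{j+1}+\dots+d_p}{d_1+\dots+d_j}.$$
\end{lem}
\begin{proof}
In Theorem \ref{bs}, the term $\ell=0$ contributes $1$ to $\beta_0$ and nothing to $\beta_1$. For $\ell\geq1$, the contributions to $\beta_1$ and $\beta_0$ are in the ratio $\prod_{j=2}^\ell\frac{c_j-c_0}{c_j-c_1}\leq\kappa(\bd)$. So $\beta_1\leq\kappa(\bd)(\beta_0-1)$. Only the term $\ell=p$ contributes to $\beta_p$, and its contribution to $\beta_0$ is $\beta_p\prod_{j=1}^{p-1}\frac{c_p-c_j}{c_j-c_0}$. The second inequality follows, as $\beta_p\geq1$.
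\end{proof}

\begin{lem}\label{private}
Let $F$ be a node with $h$ neighbours in a syzygy graph. There is a nonempty set $\sigma\subseteq F$ with $|\sigma|\leq h$ which is contained in no other facet of $\Delta$.
\end{lem}
\begin{proof}
We have $h\geq1$, since the graph is connected and has at least two nodes. For each neighbour $F'$ choose a vertex of $F-F'$, and let $\sigma$ be the set of chosen vertices. Then $F$ is an isolated node of $G_\sigma$. By Lemma \ref{graph}(2) it is the only node.
\end{proof}

\subsection{Proving Theorems \ref{height} and \ref{lowerbound}}

\begin{proof}[Proof of Theorem \ref{height}]
By polarisation we may assume that $I$ is squarefree. By Lemma \ref{numerics}, some node $F$ of a syzygy graph has $h\leq2\beta_1/\beta_0<2\kappa(\bd)$ neighbours. Let $\sigma$ be as in Lemma \ref{private}, and choose $y\in[n]-F$. No facet contains $\sigma\cup\{y\}$, so every generator of $I$ is divisible by one of the corresponding variables. Hence $\height I\leq h+1$.
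\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerbound}]
Let $I$ be squarefree in $n$ variables with degree type $\bd$. Our assumption gives $\kappa(\bd)\leq(1+\frac1{5p})^{p-1}<\exp(1/5)<\frac54$. Suppose that a syzygy graph has $z$ nodes with at most two neighbours. Counting edges and using Lemma \ref{numerics}, we get
$$z+3(\beta_0-z)\leq2\beta_1<\tfrac52\beta_0,$$
and so $z>\beta_0/4$. Lemma \ref{private} assigns distinct subsets of $[n]$ of size $1$ or $2$ to these $z$ nodes. Thus $\beta_0/4<n+\binom n2\leq n^2$, and the result follows from the second inequality of Lemma \ref{numerics}.
\end{proof}

\begin{cor}\label{notcm}
Let $p\geq3$, and let $I$ be a monomial ideal with a pure resolution of degree type $(1,\dots,1,a,1)$, of length $p$. If $a\geq4$ then $R/I$ is not Cohen-Macaulay. If $a\geq2p-2$ then $\height I\leq3$.
\end{cor}
\begin{proof}
The product telescopes to give $\kappa(\bd)=(a+p-1)/a$. This is at most $p/2$ in the first case, and at most $3/2$ in the second.
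\end{proof}

\begin{cor}\label{sharp}
Let $p\geq3$.
\begin{enumerate}
\item The degree type $\bd=(D,1,\dots,1,5p,1)$ of length $p$ satisfies $n(\bd)\geq\frac12\left(\frac D{6p}\right)^{(p-1)/2}$. In particular, for $D=24p$ we have $\sum d_i<30p$ and $n(\bd)\geq2^{p-2}$.
\item Let $2\leq i\leq p$. The bound on generators in Theorem \ref{main} becomes false if the exponent of $\rho_i$ is lowered at all. The bound on variables becomes false if this exponent is lowered below $(i-1)/2$.
\end{enumerate}
\end{cor}
\begin{proof}
For part (1), each factor in Theorem \ref{lowerbound} has numerator at least $D$ and denominator less than $6p$.

For part (2), set $d_i=D$, set $d_2=5p$ if $i\geq3$, and set all other entries equal to $1$. Then $\rho_i=D$, and the other $\rho_j$ do not depend on $D$. By restriction, a squarefree ideal of this degree type gives one of degree type $(d_i,\dots,d_1)$, with no more generators and no more variables. As $D\rightarrow\infty$, Lemma \ref{numerics} shows that it has at least a constant times $D^{i-1}$ generators. If $i\geq3$, it has at least a constant times $D^{(i-1)/2}$ variables by Theorem \ref{lowerbound}. If $i=2$, it has more than $D$ variables.
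\end{proof}

\section{Future Directions}\label{future}

For fixed $p\geq3$, Theorem \ref{main} and Corollary \ref{sharp} show that the largest value of $n(\bd)$ over degree types with entries at most $D$ lies between constant multiples of $D^{(p-1)/2}$ and $D^{p(p-1)/2}$. (For the upper bound, note that $d_1\rho_2=\max\{d_1,d_2\}$.) We have not been able to close this gap.

\begin{qu}
Does the true exponent grow linearly in $p$, or faster?
\end{qu}

For $p=1$, every degree type belongs to a complete intersection of two monomials. Corollary \ref{notcm} therefore leaves only one length for which the Cohen-Macaulay version of Carey's theorem is undecided.

\begin{qu}
Does every degree type $(a,b)$ belong to a monomial ideal $I$ for which $R/I$ is Cohen-Macaulay?
\end{qu}

\begin{thebibliography}{99}

\bibitem{Bj} A. Bj\"orner, \textit{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

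\bibitem{BS} M. Boij and J. S\"oderberg, \textit{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory 6 (2012), 437--454.

\bibitem{BH} W. Bruns and T. Hibi, \textit{Stanley-Reisner rings with pure resolutions}, Comm. Algebra 23 (1995), 1201--1217.

\bibitem{Carey} D. Carey, \textit{Betti Cones of Stanley-Reisner Ideals}, PhD thesis, University of Sheffield, 2023, arXiv:2401.05962.

\bibitem{CK} D. Carey and M. Katzman, \textit{Stanley-Reisner ideals with pure resolutions}, arXiv:2409.05481.

\bibitem{EFW} D. Eisenbud, G. Fl\o ystad and J. Weyman, \textit{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier 61 (2011), 905--926.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \textit{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem{FH} S. Faridi and B. Hersey, \textit{Resolutions of monomial ideals of projective dimension 1}, arXiv:1703.04110.

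\bibitem{Fl} G. Fl\o ystad, \textit{Enriched homology and cohomology modules of simplicial complexes}, arXiv:math/0411570.

\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker, \textit{The lcm-lattice in monomial resolutions}, Math. Res. Lett. 6 (1999), 521--532.

\bibitem{HH} J. Herzog and T. Hibi, \textit{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{HHZ} J. Herzog, T. Hibi and X. Zheng, \textit{Dirac's theorem on chordal graphs and Alexander duality}, European J. Combin. 25 (2004), 949--960.

\bibitem{Ma} S. Mapes, \textit{Finite atomic lattices and resolutions of monomial ideals}, J. Algebra 379 (2013), 259--276.

\bibitem{MS} E. Miller and B. Sturmfels, \textit{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\end{thebibliography}

\end{document}
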